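\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Kh}{\widetilde{Kh}}
\newcommand{\GL}{\mathcal{G}}

\begin{document}

\title{Turaev genus beyond homological width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the quasi-tree model of Khovanov homology to show that a non-split link of Turaev genus one and crossing number $c$ has a Turaev genus one diagram with at most $4c+1$ crossings. The same bound holds for almost alternating links, and so both classes can be recognized by an algorithm. We also construct hyperbolic quasi-alternating knots of every positive Turaev genus.
\end{abstract}

\maketitle

\section{Introduction}

Every connected link diagram $D$ is alternating on a closed oriented surface called its Turaev surface \cite{DFKLS}. We write $g_T(D)$ for the genus of this surface. The {\em Turaev genus} $g_T(L)$ of a non-split link $L$ is the least value of $g_T(D)$ over the diagrams of $L$, and it vanishes exactly when $L$ is alternating. Following Adams et al.\ \cite{Adams}, a diagram is {\em almost alternating} if one crossing change makes it alternating, and a non-alternating link with such a diagram is an {\em almost alternating link}. Non-split almost alternating links have Turaev genus one.

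Alternating links can be recognized by a finite search, because a reduced alternating diagram realizes the crossing number. For the next class of links no such search has been available. Armond and Lowrance \cite{AL} note the lack of an algorithm for the Turaev genus, and the problem of determining it opens the list of questions in Kim and Kofman's survey \cite[Question 1]{KK}. Ito \cite{Ito} and Kim \cite{Kim2} characterized almost alternating knots by pairs of spanning surfaces, but these surfaces need not be essential. Dasbach and Lowrance \cite{DL3,DL4} found obstructions to Turaev genus one in the Jones polynomial and in Khovanov homology. The span of the Jones polynomial bounds the size of an almost alternating diagram when neither extreme coefficient cancels \cite{LS}, but in general only one of the two is guaranteed to survive. Our first main theorem gives a bound in all cases.

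\begin{theorem}
\label{thm:bound}
Let $L$ be a non-split link with crossing number $c(L)$.
\begin{enumerate}
\item If $g_T(L)=1$, then $L$ has a diagram of Turaev genus one with at most $4c(L)+1$ crossings.
\item If $L$ is almost alternating, then $L$ has an almost alternating diagram with at most $4c(L)+1$ crossings.
\end{enumerate}
\end{theorem}

This solves the two recognition problems.

\begin{theorem}
\label{thm:algorithm}
There is an algorithm that takes a diagram of a non-split link $L$ and decides whether $g_T(L)=1$ and whether $L$ is almost alternating.
\end{theorem}

The proof rests on the ribbon graph approach to Khovanov homology of Dasbach and Lowrance \cite{DL2}, which builds on work of Champanerkar, Kofman, and Stoltzfus \cite{CKS}. There the reduced homology is computed from a complex generated by spanning quasi-trees, and the genus of a quasi-tree determines the diagonal on which it lies. This is normally used to bound the number of diagonals by $g_T(L)+1$. We look instead at the lowest diagonal. Since nothing lies below it, its homology surjects onto the corresponding homology of smaller diagrams. One extremal class therefore produces a long chain of classes, and the length of this chain controls the number of crossings. The resulting bound depends only on Khovanov homology, which gives a finiteness statement.

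\begin{corollary}
\label{cor:finite}
Only finitely many oriented non-split links of Turaev genus one have a given bigraded reduced Khovanov homology over $\mathbb{F}_2$.
\end{corollary}

We do not obtain an algorithm for Turaev genus two or more. However, we can show that homological width fails badly as a substitute for one. Quasi-alternating links have thin Khovanov homology and thin knot Floer homology \cite{MO}, so the width bounds say nothing about them. As part of the same question, Kim and Kofman ask whether there is a quasi-alternating link of Turaev genus $g$ for each $g>1$. Our second main theorem answers this.

\begin{theorem}
\label{thm:qa}
For every $g\geq 1$ there is a hyperbolic quasi-alternating knot $K_g$ with $g_T(K_g)=g$.
\end{theorem}

The lower bound here is one half of the spanning surface defect, which Ito \cite{Ito} introduced following Greene \cite{Greene} and Howie \cite{Howie}. Knihs, Patel, Sabloff, and Rugg \cite{KPSR} refined the defect and proved a connected sum formula. Additivity of that kind leads to composite examples, such as sums of copies of $8_{20}$. To reach hyperbolic knots, we cut spanning surfaces along Conway spheres.

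Section \ref{sec:graphs} fixes notation for the graphs associated to a diagram. In Section \ref{sec:diagonal} we study the lowest diagonal of Khovanov homology. In Section \ref{sec:one} we describe minimal diagrams of Turaev genus one and prove Theorems \ref{thm:bound} and \ref{thm:algorithm} and Corollary \ref{cor:finite}. Section \ref{sec:qa} contains the proof of Theorem \ref{thm:qa}. In Section \ref{sec:example} we show by hand that the knot $11n_{118}$ does not have Turaev genus one.

\section{Ribbon graphs and Tait graphs}
\label{sec:graphs}

Let $D$ be a connected diagram with $c=c(D)$ crossings, and let $s_A$ and $s_B$ be the numbers of circles in its all-$A$ and all-$B$ states. The all-$A$ ribbon graph $\mathbb{D}$ has $s_A$ vertices, $c$ edges, and $s_B$ faces, and it is cellularly embedded in the Turaev surface. Thus
$$2g_T(D)=2+c-s_A-s_B.$$
The {\em all-$B$ graph} $\Gamma(D)$ is the underlying graph of the dual of $\mathbb{D}$. Its vertices are the all-$B$ circles and its edges are the crossings. We denote its first Betti number by
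$$\beta(D)=c-s_B+1.$$
The diagram is {\em $B$-adequate} if $\Gamma(D)$ has no loops, and {\em $A$-adequate} if its mirror image is $B$-adequate.

Let $D_A$ and $D_B$ be the two resolutions of $D$ at a crossing $x$. Then $\Gamma(D_B)=\Gamma(D)-x$, and if $x$ is not a loop, then $\Gamma(D_A)=\Gamma(D)/x$. In particular, $D_B$ is disconnected exactly when $x$ is a bridge of $\Gamma(D)$, and in that case $x$ is nugatory. A diagram without nugatory crossings is {\em reduced}.

A checkerboard shading of $D$ determines a {\em Tait graph} $G$, with a vertex for each shaded face and an edge for each crossing. We call an edge {\em positive} if the $A$-resolution of its crossing deletes it, and {\em negative} otherwise. The edge set is $E=E_+\cup E_-$, and $G_\pm$ denotes the subgraph formed by the edges in $E_\pm$. The other shading gives the planar dual $G^*$ with all signs reversed. The diagram is alternating when all signs agree, and almost alternating when one of its Tait graphs has exactly one negative edge.

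The states of $D$ correspond to the subsets $S\subseteq E$, and the state of $S$ has $|V(G)|+|S|-2r(S)$ circles, where $r$ is the rank function of the cycle matroid. The all-$A$ state is $E_-$ and the all-$B$ state is $E_+$. Hence
\begin{equation}
\label{eq:genus}
g_T(D)=r(E_+)+r(E_-)-r(E).
\end{equation}
The right side is additive over the blocks of $G$. By submodularity, it does not increase when an edge is deleted or contracted.

The count of circles also shows that $D$ is $B$-adequate if and only if every positive edge lies on a positive cycle and no negative edge has its ends joined by a positive path. Exchanging the signs gives the criterion for $A$-adequacy.

The {\em signed size} of an edge cut of $G$ is the number of its positive edges minus the number of its negative edges. We call $D$ {\em $B$-almost alternating} if it has a loopless Tait graph $G$ with exactly one negative edge $e$ in which every edge cut has signed size at least two. The condition on cuts says that $G^*$ has no loops and no cycle of length at most three through $e$. This is a slight variant of a definition in \cite{DL4}. For such a diagram $s_B=c-|V(G)|+1$, and so
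\begin{equation}
\label{eq:beta}
\beta(D)=|V(G)|.
\end{equation}

\section{The lowest diagonal of Khovanov homology}
\label{sec:diagonal}

Throughout, $\Kh$ denotes reduced Khovanov homology with coefficients in $\mathbb{F}_2$.

\subsection{Depth and level}

Mark a point on a connected diagram $D$. A generator of the reduced Khovanov complex $C(D)$ is a state in which the marked circle is labeled $v_-$ and every other circle is labeled $v_+$ or $v_-$. Suppose that the state has $d$ resolutions of type $A$ and $k$ circles, and that $m$ unmarked circles are labeled $v_-$. We call $d$ the {\em depth} of the generator and
\begin{equation}
\label{eq:level}
\ell=\tfrac12(k-s_B+d)-m
\end{equation}
its {\em level}. The differential lowers both depth and level by one. Let $H_{d,\ell}(D)$ be the homology in depth $d$ and level $\ell$.

If $D$ represents the oriented link $L$ and has $n_+$ positive crossings, then $H_{d,\ell}(D)=\Kh^{i,j}(L)$, where
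\begin{equation}
\label{eq:gradings}
i=n_+-d,\qquad j-2i=n_+-\beta(D)+2\ell,\qquad 3i-j=\beta(D)-d-2\ell.
\end{equation}
The third equation follows from the first two.

By \cite[Theorems 1.1 and 1.2]{DL2}, this homology is computed by a complex with one generator for each spanning quasi-tree $\mathbb{T}$ of $\mathbb{D}$. The grading formula in the proof of \cite[Theorem 1.3]{DL2} places that generator on the diagonal $j-2i=n_+-s_A+1-2g(\mathbb{T})$. Its level is therefore $g_T(D)-g(\mathbb{T})$. Since $g(\mathbb{T})\leq g_T(D)$, we obtain
\begin{equation}
\label{eq:vanish}
H_{d,\ell}(D)=0\quad\text{for all }\ell<0.
\end{equation}

The following lemma is the main tool. The skein exact sequence is used in a related way in \cite{MO,Low}.

\begin{lemma}
\label{lem:onto}
Let $x$ be a crossing of a connected diagram $D$ that is neither a loop nor a bridge of $\Gamma(D)$. Then for every $d$ there is a surjection $H_{d+1,0}(D)\to H_{d,0}(D_A)$.
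\end{lemma}

\begin{proof}
Both $D_A$ and $D_B$ are connected, and $C(D_B)$ is a subcomplex of $C(D)$ with quotient $C(D_A)$. Since $s_B(D_B)=s_B(D)$, the inclusion preserves depth and level. Since $s_B(D_A)=s_B(D)-1$, Equation \eqref{eq:level} shows that the quotient map lowers depth by one and preserves level. We get an exact sequence
$$H_{d+1,0}(D)\to H_{d,0}(D_A)\to H_{d,-1}(D_B),$$
whose last term is zero by \eqref{eq:vanish}.
\end{proof}

\subsection{Extremal classes}

The next lemma is due in substance to Khovanov \cite{Kh} in the first case and to Dasbach and Lowrance \cite{DL4} in the second. We give a proof in the present notation.

\begin{lemma}
\label{lem:extremal}
If $D$ is $B$-adequate, then $H_{0,0}(D)\neq0$. If $D$ is $B$-almost alternating, then $H_{1,0}(D)\neq0$.
\end{lemma}

\begin{proof}
The all-$B$ state with $m=0$ is a cycle of depth and level zero. A generator of depth one and level one must have $s_B+1$ circles, and a $B$-adequate diagram has no such generator. This proves the first statement.

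Let $D$ be $B$-almost alternating with negative edge $e$. The $A$-resolution at $e$ splits an all-$B$ circle into two circles $Z_1$ and $Z_2$, and the circles of the resulting state are the vertices of $G^*$. The condition on cuts implies that $e$ is the only loop of $\Gamma(D)$. Put the marked point on $Z_1$. For a circle $Z$ of this state, let $[e;Z]$ be the generator in which $Z$ is the only unmarked circle labeled $v_-$, with the convention $[e;Z_1]=0$. For a crossing $x\neq e$, let $[x]$ be the generator with $m=0$ whose only $A$-resolution is at $x$. These generators span the chain group of depth one and level zero.

The element $[e;Z_2]$ is a cycle, because its differential merges two circles labeled $v_-$. Define a linear functional $\varphi$ with value $1$ on $[e;Z_2]$ and on each $[x]$ for which $x$ has an end on $Z_2$, and with value $0$ on the other generators. It suffices to show that $\varphi$ vanishes on boundaries.

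Since $\Gamma(D)$ has only one loop, a generator of depth two and level one has $s_B$ circles and $m=0$. If its $A$-resolutions are at $e$ and $x$, then its boundary is $[x]+[e;Z]+[e;Z']$, where $Z$ and $Z'$ are the two distinct ends of $x$ in $G^*$. The functional $\varphi$ vanishes on this sum. Otherwise its $A$-resolutions are at two parallel edges $x$ and $x'$ of $\Gamma(D)$, and its boundary is $[x]+[x']$. If exactly one of $x$ and $x'$ had an end on $Z_2$, then $e$, $x$, and $x'$ would form a triangle in $G^*$, which is excluded. So $\varphi$ vanishes here too.
\end{proof}

\subsection{Counting crossings}

For an oriented non-split link $L$, let $\eta(L)$ be the difference between the largest and smallest homological gradings of $\Kh(L)$, and set
$$\kappa(L)=\max\{3i-j \mid \Kh^{i,j}(L)\neq0\}.$$
Applying \eqref{eq:gradings} and \eqref{eq:vanish} to a diagram with $c(L)$ crossings gives
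\begin{equation}
\label{eq:invariants}
\eta(L)\leq c(L)\quad\text{and}\quad\kappa(L)\leq c(L).
\end{equation}

\begin{proposition}
\label{prop:count}
Let $D$ be a reduced diagram of an oriented non-split link $L$. If $D$ is $B$-adequate or $B$-almost alternating, then
$$c(D)\leq\eta(L)+3\kappa(L)+1.$$
\end{proposition}

\begin{proof}
Write $\beta=\beta(D)$, and suppose first that $D$ is $B$-adequate. Lemma \ref{lem:extremal} and \eqref{eq:gradings} give $0\leq\beta\leq\kappa(L)$. As long as the all-$B$ graph has an edge that is parallel to no other edge, take the $A$-resolution of that crossing. This contracts the edge. The graph keeps its first Betti number and stays free of loops and bridges.

After $t$ steps we reach a $B$-adequate diagram $D'$ in whose all-$B$ graph every edge is parallel to another. A spanning tree of that graph contains at most half of the edges, so $c(D')\leq2\beta$. Lemmas \ref{lem:onto} and \ref{lem:extremal} show that both $H_{t,0}(D)$ and $H_{0,0}(D)$ are nonzero. Hence $t\leq\eta(L)$, and $c(D)=t+c(D')\leq\eta(L)+2\kappa(L)$.

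Now suppose that $D$ is $B$-almost alternating, with Tait graph $G$ and negative edge $e$. This time $\beta\leq\kappa(L)+1$. We thin out $G$ by a standard device \cite{NI}. Choose a maximal forest in $G-e$, then a maximal forest among the remaining positive edges, and then a third in the same way. Let $G'$ be the spanning subgraph formed by $e$ and these three forests. Each edge cut of $G$ retains in $G'$ either all of its positive edges or at least three of them. So every graph between $G'$ and $G$ is the Tait graph of a $B$-almost alternating diagram. By \eqref{eq:beta}, the graph $G'$ has at most $3\beta-2$ edges.

Delete the other $t$ edges of $G$ one at a time. Each deletion is an $A$-resolution. The crossing is not a loop of the current all-$B$ graph, because it differs from $e$. It is not a bridge of that graph, because it is not a loop of the Tait graph. Lemmas \ref{lem:onto} and \ref{lem:extremal} now show that both $H_{t+1,0}(D)$ and $H_{1,0}(D)$ are nonzero. Hence $t\leq\eta(L)$, and
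$$c(D)\leq t+3\beta-2\leq\eta(L)+3\kappa(L)+1.\qedhere$$
\end{proof}

\section{Diagrams of Turaev genus one}
\label{sec:one}

Fix one of the following two classes of connected diagrams: those with $g_T(D)\leq1$, or those having a Tait graph with at most one negative edge. By \eqref{eq:genus}, the first class contains the second. We call a diagram in the class {\em minimal} if no diagram of the same link in the class has fewer crossings.

The following lemma combines results of Kim \cite{Kim1} and of Dasbach and Lowrance \cite{DL3}; see also \cite{AL,LS}. We include a proof because we need to keep track of minimality.

\begin{lemma}
\label{lem:structure}
Let $D$ be a minimal diagram of a non-split, non-alternating link, and suppose that its Tait graphs are $2$-connected. Then one of the following holds.
\begin{enumerate}
\item $D$ is $A$-adequate.
\item $D$ or its mirror image is $B$-almost alternating.
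\item $D$ is $B$-adequate. Moreover, for one of its Tait graphs, $G_+$ and $G_-$ are connected and share exactly two vertices, these two vertices are joined by a positive edge, and $|E_+|\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two edges of opposite signs are parallel or form an edge cut, then a flype and a Reidemeister II move remove both. By \eqref{eq:genus} the new diagram is in the same class. So there is no such pair of edges.

Suppose first that a Tait graph $G$ has exactly one negative edge $e$. If no cut of three edges contains $e$, then $D$ is $B$-almost alternating. If no triangle contains $e$, then by duality the mirror image of $D$ is $B$-almost alternating. Assume then that $e$ lies in both a triangle and a cut of three edges. A cycle meets a cut in an even number of edges. We may therefore write the triangle as $e=wx$, $f=wy$, $f'=xy$, and the cut as $\{e,f,h\}$.

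The side of this cut that contains $w$ is attached to the rest of $G$ only at $w$ and through $h$. After a flype, $h=wz$ and the vertex $w$ has degree three. A Reidemeister III move replaces the three edges at $w$ by negative edges $xy$ and $xz$ and a positive edge $yz$. The negative edge $xy$ then cancels with $f'$. The result has one negative edge and two fewer crossings, contrary to minimality. Thus (2) holds.

Now suppose that neither Tait graph has exactly one negative edge and that $D$ is not $A$-adequate. Choose the shading so that a crossing at which $A$-adequacy fails is a positive edge $f=xy$. Then $x$ and $y$ are joined by a negative path, and $|E_+|\geq2$.

Form a graph with a node for each component of $G_+$ and each component of $G_-$, and with an edge for each vertex of $G$ shared by two components. This graph is connected, and by \eqref{eq:genus} its first Betti number is $g_T(D)=1$. It has no node of degree one, because $G$ has no cut vertex. Hence it is a cycle. The vertices $x$ and $y$ give two parallel edges, so the cycle has length two. Thus $G_+$ and $G_-$ are connected and share only $x$ and $y$.

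Each positive edge other than $f$ lies on a cycle with $f$, and such a cycle cannot enter $G_-$. A negative edge with both ends in $G_+$ would be parallel to $f$. Therefore $D$ is $B$-adequate and (3) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound} and Corollary \ref{cor:finite}]
Let $D$ be a minimal diagram of $L$, in the first class for part (1) and in the second class for part (2). Removing a nugatory crossing preserves the signs of the other edges, so $D$ is reduced. Since $L$ is not alternating, $g_T(D)=1$. By \eqref{eq:genus}, $D$ is a connected sum of reduced alternating diagrams and one diagram $D_1$ of Turaev genus one with $2$-connected Tait graphs.

A connected sum along any given components can be drawn by joining any chosen Tait graphs of the summands at a vertex. Using the positive Tait graphs of the alternating summands keeps us in the class. It follows that $D_1$ is minimal, so Lemma \ref{lem:structure} applies to it. After passing to the mirror image if necessary, $D_1$ is $B$-adequate or $B$-almost alternating. Both properties persist when positive blocks without loops or bridges are attached. So we may take $D$ to have the same property.

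Proposition \ref{prop:count} bounds $c(D)$ in terms of $\Kh(L)$. Since $\Kh(L)$ determines the homology of the mirror image, this proves the corollary. By \eqref{eq:invariants}, the bound is at most $4c(L)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algorithm}]
Given a diagram of $L$ with $n$ crossings, list all connected diagrams with at most $4n+1$ crossings. Equivalence of links is decidable (see for instance \cite{CL}), so we can keep exactly those that represent $L$. The link is alternating if and only if one of them is alternating. If none is, then by Theorem \ref{thm:bound} the link has Turaev genus one, or is almost alternating, exactly when one of the diagrams that we kept has the same property.
\end{proof}

\section{Quasi-alternating knots}
\label{sec:qa}

The {\em quasi-alternating} links form the smallest class that contains the unknot and has the following property. If the two resolutions $L_0$ and $L_1$ of some crossing of $L$ are in the class and $\det L=\det L_0+\det L_1$, then $L$ is in the class. Non-split alternating links are quasi-alternating. Induction on one summand shows that the class is closed under connected sum.

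\subsection{The knots $K_g$}

We shade a two-string tangle diagram $X$ so that its north and south faces are shaded. Its Tait graph is then a network with two terminals. The tangle sum $X+Y$ connects two networks in parallel, and the numerator closure $N(X)$ has the network itself as Tait graph. Let $p(X)$ and $q(X)$ be the signed counts of spanning trees of the network before and after its terminals are identified. The {\em fraction} $\lambda(X)=p(X)/q(X)$ is the effective conductance when each edge has conductance equal to its sign. Fractions add under tangle sum, and
\begin{equation}
\label{eq:det}
\det N(X_1+\dots+X_n)=\Big|\prod_i q(X_i)\cdot\sum_i\lambda(X_i)\Big|
\end{equation}
when all $q(X_i)$ are nonzero. We write $[\rho]$ for the rational tangle with fraction $\rho$.

Let $T=[1/2]+[-1/3]+[1/3]$, and let $T_R$ be $T$ in series with $R$ positive edges. Then $|p(T_R)|=9$ and $\lambda(T_R)=1/(R+2)$. Figure \ref{fig:network} shows $T_3$. Define
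$$K_g=N\big([g+1]+\underbrace{T_3+\dots+T_3}_{g}\big).$$
Its determinant is $9\cdot45^{g-1}(6g+5)$. This is odd, so $K_g$ is a knot.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[thick]
\draw (0,0)--(6,0);
\draw (3,0)--(4.5,.9)--(6,0);
\draw[dashed] (3,0)--(4,-.9)--(5,-.9)--(6,0);
\foreach \x in {1,2,3,4,5} \fill (\x,0) circle (2pt);
\fill (4.5,.9) circle (2pt);
\fill (4,-.9) circle (2pt);
\fill (5,-.9) circle (2pt);
\draw[fill=white] (0,0) circle (3pt);
\draw[fill=white] (6,0) circle (3pt);
\end{tikzpicture}
\end{center}
\caption{The network of $T_3$. The terminals are white and the negative edges are dashed.}
\label{fig:network}
\end{figure}

\begin{proposition}
\label{prop:knots}
The knot $K_g$ is prime and quasi-alternating, and $g_T(K_g)\leq g$.
\end{proposition}

\begin{proof}
The negative edges of the Tait graph form a forest with $3g$ edges. The positive edges form a connected graph that misses $2g$ vertices. By \eqref{eq:genus}, the diagram has Turaev genus $g$.

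The link $N([1/2]+[-1/3]+[1/n])$ has determinant $n+6$, and it is a two-bridge link for $n=1$. Resolving a crossing of $[1/n]$ gives the link with $n-1$ in place of $n$ and the unknot. So $N(T)$ is quasi-alternating.

We claim that $L=N([g+1]+T_{R_1}+\dots+T_{R_m})$ is quasi-alternating whenever $m\leq g$, and we argue by induction on $\sum R_i$. If all $R_i$ vanish, flype one crossing of $[g+1]$ into each $[-1/3]$, turning it into $[2/3]$. This gives a connected alternating diagram. If some $R_i>0$, resolve one of those $R_i$ crossings. One resolution lowers $R_i$ by one. The other is $L'\#N(T)$, where $L'$ omits the $i$th summand. By \eqref{eq:det}, lowering $R_i$ lowers the determinant by $9\det L'=\det(L'\#N(T))$. This proves the claim.

The branched double cover of $T_3$ is homeomorphic to that of $T$, which is Seifert fibered over a disk with three exceptional fibers. For $g\geq2$, the branched double cover of $K_g$ is the union of $g$ such pieces and the product of a circle with a $g$-holed sphere. All of these pieces are irreducible and have incompressible boundary. For $g=1$, the cover is Seifert fibered over a sphere with four exceptional fibers. In both cases it is irreducible, so $K_g$ is prime.
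\end{proof}

\subsection{Spanning surfaces}

A {\em spanning surface} of a link $L$ is a compact surface $F\subset S^3$ with boundary $L$ and no closed components. It need not be orientable. We use the following facts about the Gordon--Litherland form $\GL_F$ on $H_1(F;\mathbb{R})$ \cite{GL}.

The form is defined by linking numbers, so it is compatible with passing to subsurfaces. If $\det L\neq0$, then $F$ is connected and $\GL_F$ is nondegenerate. If $\det L=0$ and $F$ is connected, then $\GL_F$ is degenerate. For connected $F$, it is the intersection form of the double cover of $B^4$ branched over a pushed-in copy of $F$. We fix its sign so that on the shaded surface of a diagram it is $\sum_e\varepsilon_ex_e^2$ on the cycle space of the Tait graph, where $\varepsilon_e$ is the sign of $e$.

Let $b_+(F)$ and $b_-(F)$ be the numbers of positive and negative eigenvalues of $\GL_F$. The next lemma is the known comparison of the Turaev genus with the spanning surface defect \cite{DL1,Ito}.

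\begin{lemma}
\label{lem:defect}
Every knot $K$ has a spanning surface $F$ with $b_-(F)\leq g_T(K)$.
\end{lemma}

\begin{proof}
Let $D$ be a diagram of $K$ with $c$ crossings. The first Betti numbers of its all-$A$ and all-$B$ state surfaces add up to $c+2g_T(D)$. Their boundary slopes differ by $2c$, so by the signature formula of \cite{GL} the signatures of their forms differ by $c$. If $F$ is the surface with the larger signature and $F'$ is the other, then $b_-(F)+b_+(F')=g_T(D)$.
\end{proof}

Let $L=N(X+Y)$, let $B$ be the ball containing $X$, and let $F$ be a spanning surface transverse to $\partial B$. Then $F\cap\partial B$ consists of two arcs and some circles. Pushed into $B$, the arcs form a rational tangle $[\rho]$, and we call $\rho\in\mathbb{Q}\cup\{\infty\}$ the {\em slope} of $F$. The arcs close up $X$ to the link $N(X+[-\rho])$, and they close up $Y$ to $N([\rho]+Y)$. When $q(X)$ and $q(Y)$ are nonzero, these links have determinant zero only for $\rho=\lambda(X)$ and $\rho=-\lambda(Y)$, respectively.

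\begin{lemma}
\label{lem:glue}
Suppose that $q(X)$ and $q(Y)$ are nonzero and that $\lambda(X)+\lambda(Y)>0$. Suppose also that $F\cap\partial B$ contains no circles and that the slope $\rho$ lies outside the interval $-\lambda(Y)\leq\rho\leq\lambda(X)$. If $F_1$ and $F_2$ are the parts of $F$ inside and outside $B$, then
$$\GL_F\cong\GL_{F_1}\oplus\GL_{F_2}\oplus\langle-1\rangle.$$
\end{lemma}

\begin{proof}
The surfaces $F_1$ and $F_2$ span links of nonzero determinant, so they are connected and their forms are nondegenerate. Their first homology groups are orthogonal and together have codimension one in $H_1(F;\mathbb{R})$. Let $u$ span the orthogonal complement.

The surface $F$ is obtained from a boundary connected sum of $F_1$ and $F_2$ by adding a band across the second arc. By additivity of signatures, the sign of $\GL_F(u,u)$ is the signature of the branched double cover of the corresponding band cobordism. It therefore depends only on $X$, $Y$, and $\rho$, and we may compute it from any surface of slope $\rho$ without circles.

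Apply an orientation-preserving homeomorphism of $S^3$ that preserves $B$ and the set of four endpoints and takes the slope $\rho$ to $0$. It acts on slopes by some $\phi\in PSL_2(\mathbb{Z})$. The new tangles have fractions $\phi(\lambda(X))$ and $-\phi(-\lambda(Y))$, because fractions are detected by the vanishing of determinants. The shaded surface of a diagram of their sum has slope $0$. On this surface we may take $u$ to be the unit current that flows through one network and returns through the other. Then $\GL(u,u)$ is the sum of the two effective resistances,
$$\frac{1}{\phi(\lambda(X))}-\frac{1}{\phi(-\lambda(Y))}.$$
This is negative, since $1/\phi$ is decreasing on any interval that avoids its pole $\rho$.
\end{proof}

\begin{lemma}
\label{lem:local}
The tangle $T_3$ has the following two properties.
\begin{enumerate}
\item Unless $1/5\leq\rho\leq1/2$, every spanning surface $F$ of $N(T_3+[-\rho])$ has $b_-(F)\geq1$.
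\item No essential simple closed curve on the boundary of its branched double cover is null-homologous over $\mathbb{Z}$ in that cover.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define $r$ by $1/r=1/\rho-3$. The hypothesis says that $-1<r<1/2$, and the link is the Montesinos link
$$M=N([1/2]+[-1/3]+[1/3]+[-r]).$$
The fractions add up to $1/2-r>0$, so $\det M\neq0$. The link $M$ is prime and has a reduced non-alternating Montesinos diagram with three or four rational tangles. By \cite{LT} such a diagram realizes the crossing number, so $M$ is not alternating.

Each rational tangle $[t]$ with $t\neq\infty$ contains a negative definite surface of slope $\infty$ without circles. To see this, take the unshaded surface of an alternating diagram of $[t+n]$, for a large integer $n$, and undo $n$ horizontal half twists. The surfaces in the last three summands of $M$ combine by boundary connected sum. Lemma \ref{lem:glue} shows that adding the surface in the first summand gives a negative definite spanning surface of $M$.

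By Greene's theorem \cite[Theorem 1.1]{Greene}, a non-split link with both a positive definite and a negative definite spanning surface is alternating. So no spanning surface of $M$ is positive definite. As all of their forms are nondegenerate, (1) follows.

(2) The first homology of the cover of $T$ has generators $x_1,x_2,x_3,h$ and relations $2x_1+h=3x_2-h=3x_3+h=0$. The boundary torus has basis $h$ and $s=x_1+x_2+x_3$. Up to sign, the only primitive class of finite order is $2s+h=2(x_2+x_3)$, and it has order three.
\end{proof}

\subsection{The lower bound}

\begin{proposition}
\label{prop:lower}
Let $L=N([g+1]+X_1+\dots+X_g)$, where $m$ of the tangles $X_i$ are copies of $T_3$ and the others are rational tangles with finite positive fractions. Then every spanning surface $F$ of $L$ has $b_-(F)\geq m$.
\end{proposition}

\begin{proof}
We use induction on $m$; there is nothing to prove for $m=0$. Make $F$ transverse to the $m$ spheres around the copies of $T_3$. Compress $F$ along innermost circles of intersection that bound unpunctured disks in these spheres, and discard closed components. The homology of the new surface is carried by a subsurface of the old one, so $b_-$ does not increase. We may thus assume that on each sphere every circle of intersection separates the two arcs. By \eqref{eq:det} we have $\det L\neq0$, so $F$ is connected and $\GL_F$ is nondegenerate.

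Suppose first that none of the $m$ slopes lies in the closed interval from $1/5$ to $1/2$. Take the part of $F$ inside one of the balls, cap its circles with disjoint disks outside the ball, and discard closed components. By Lemma \ref{lem:local}(1), the resulting surface carries a class of negative square. This class can be represented away from the disks. Classes in different balls are orthogonal, so $b_-(F)\geq m$.

Suppose instead that $F$ has slope $\rho$ with $1/5\leq\rho\leq1/2$ on the boundary of one of the balls $B$. Write $L=N(T_3+Y)$, so that $q(Y)\neq0$ and $\lambda(Y)>0$. Let $F_1$ and $F_2$ be the parts of $F$ inside and outside $B$. Capping the circles of $F_2$ inside $B$ and discarding closed components gives a spanning surface of $N([\rho]+Y)$. By induction, $F_2$ carries a negative definite subspace $P\subset H_1(F;\mathbb{R})$ of dimension $m-1$. Since $P^\perp$ is nondegenerate, it is enough to find a nonzero class $u$ that is orthogonal to $H_1(F_2;\mathbb{R})$ and has $\GL_F(u,u)\leq0$.

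We use the branched double cover of $L$, built from two copies of $S^3$ cut along $F$. The preimage of $F$ separates the two copies, so it is orientable, and each orientable subsurface in the interior of $F$ lifts. The arcs and circles of $F\cap\partial B$ lift to curves of slope $\rho$ on the torus over $\partial B$. Such a curve is not null-homologous on either side of the torus. On the inside this is Lemma \ref{lem:local}(2), and on the outside it holds because $\det N([\rho]+Y)\neq0$. There are three cases.

\smallskip
\noindent{\em Case 1: $F\cap\partial B$ contains a circle.} Each such circle has square zero and is orthogonal to $H_1(F_2;\mathbb{R})$, since it bounds a disk in $B$. So we are done unless every circle is null-homologous in $F$. In that event, each circle bounds an orientable subsurface in the interior of $F$, and an innermost such subsurface lies on one side of $\partial B$. A lift of it shows that a curve of slope $\rho$ is null-homologous on that side, which is a contradiction.

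\smallskip
\noindent{\em Case 2: there are no circles and $\rho>1/5$.} Since $\lambda(T_3)=1/5$, Lemma \ref{lem:glue} provides $u$.

\smallskip
\noindent{\em Case 3: there are no circles and $\rho=1/5$.} The tangle $T_3$ has no closed components, because $q(T_3)$ is odd. If $F_1$ were disconnected, one of its components would contain exactly one of the two arcs. The preimage of that component would be an orientable surface bounded by a single curve of slope $\rho$, which is impossible. So $F_1$ is connected. It spans a link of determinant zero, and hence $\GL_{F_1}$ has a nonzero null vector $u$. Since $F_1$ and $F_2$ meet only in arcs, $u$ remains nonzero in $H_1(F;\mathbb{R})$. It is orthogonal to $H_1(F_2;\mathbb{R})$ because it lies in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qa}]
Lemma \ref{lem:defect} and Propositions \ref{prop:knots} and \ref{prop:lower} show that $K_g$ is a prime quasi-alternating knot with $g_T(K_g)=g$. It is arborescent by construction. By a theorem of Bonahon and Siebenmann, proved also in \cite{FG}, the only prime arborescent knots that are not hyperbolic are the torus knots $T(2,n)$, $T(3,4)$, $T(3,5)$, and their mirror images. These are alternating or have determinant at most three, so $K_g$ is hyperbolic.
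\end{proof}

\section{An example}
\label{sec:example}

In practice the search in Theorem \ref{thm:algorithm} can be made very short, because the extremal class determines $\beta(D)$. Jablan \cite{Jablan} lists $11n_{95}$ and $11n_{118}$ as the only knots with at most eleven crossings whose Turaev genus was unknown. The obstruction of \cite{DL3} applies to the first but not to the second. For a suitable chirality, $K=11n_{118}$ has signature $\sigma=-4$ and Jones polynomial \cite{KnotInfo}
$$2t^2-2t^3+3t^4-4t^5+4t^6-3t^7+2t^8-t^9.$$

\begin{proposition}
The knot $11n_{118}$ has Turaev genus at least two. In particular, it is not almost alternating.
\end{proposition}

\begin{proof}
Suppose that $D$ is a minimal diagram of $K$ of Turaev genus one. Since $K$ is prime, the Tait graphs of $D$ are $2$-connected and Lemma \ref{lem:structure} applies. We use three known facts about such diagrams.
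\begin{itemize}
\item If $D$ is $B$-adequate or $B$-almost alternating, then the class in Lemma \ref{lem:extremal} spans the homology in the top polynomial grading \cite{Kh,DL4}. If its bigrading is $(i,j)$, then the top term of the Jones polynomial is $(-1)^it^{j/2}$.
\item If $G$ has exactly one negative edge and its ends have $\nu\neq1$ common neighbors, then the bottom coefficient of the Jones polynomial is $\pm(\nu-1)$ \cite{DL3,LS}.
\item We have $n_+-\beta(D)\leq-\sigma\leq n_+-\beta(D)+2$ \cite{DL1}.
\end{itemize}

The bottom coefficient is $2$. By the first fact, the mirror image of $D$ is neither $B$-adequate nor $B$-almost alternating. So $D$ is $B$-almost alternating or is as in Lemma \ref{lem:structure}(3). Its extremal class has $j=18$ and odd $i$. The third fact and \eqref{eq:gradings} give $2\leq j-2i\leq4$. Hence $i=7$ and $3i-j=3$.

Suppose that $D$ is $B$-almost alternating with negative edge $u_1u_2$. By \eqref{eq:beta} and \eqref{eq:gradings}, the graph $G$ has four vertices, so $\nu\leq2$. The second fact then forces $\nu=1$. Let $a$ be the common neighbor. The fourth vertex $b$ is adjacent to $a$ and to exactly one $u_i$, say $u_2$. Suppose there are $k\geq1$ edges $au_2$ and $n\geq2$ edges $au_1$. Together with the negative edge they form a rational tangle of fraction $k-n/(n-1)$ between $a$ and $u_2$. If $k\geq2$, this fraction is nonnegative and $K$ is alternating. If $k=1$, the tangle is a negative path in series with the two multiple edges at $b$, and $K$ is a two-bridge knot.

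Suppose that $D$ is as in Lemma \ref{lem:structure}(3). Counting all-$B$ circles gives
$$3=\beta(D)=b_1(G_-)+|V(G_+)|.$$
If $b_1(G_-)=0$, then $G_-$ is a path. Together with a positive edge joining its ends, it forms a rational tangle of positive fraction, so $K$ is alternating. Otherwise $b_1(G_-)=1$ and $G_+$ consists of $n\geq2$ parallel edges. Then $G$ is the parallel connection of two negative paths and a rational tangle of fraction $(1/n-k)^{-1}$ for some $k\geq0$. The knot $K$ is a two-bridge knot if $k=0$, and it is alternating if $k\geq1$.

In every case $K$ is alternating, which is false.
\end{proof}

\end{document}
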